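# A log-log law for the Lyapunov exponents of multi-hump solutions of the nonlocal nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $N$-hump Hermite-Gauss-type stationary solutions of the nonlocal nonlinear Schrödinger equation with the exponential-decay response function are known from simulations with $5\le N\le12$ to decay into chaoticons. It is proved here that, under strong nonlocality, their maximal Lyapunov exponent is positive for every large $N$ and equals $(\omega/\pi)[\ln\ln N+O(1)]$, where $\omega$ is the frequency of a ray trapped in the beam. At statistical width $w$ the exponent is therefore of order $N\ln\ln N/w^2$. At least $c\sqrt{N/\ln N}$ modes grow at nearly this rate.

*Introduction*—A spatial soliton is a beam whose diffraction is cancelled by the index change that it induces. In nematic liquid crystals this change spreads far beyond the beam, which then obeys the nonlocal nonlinear Schrödinger equation (NNLSE) with the exponential-decay response function (EDRF) [1,2],

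$$
iq_t+\tfrac12q_{xx}+(R*|q|^2)\,q=0,\qquad R(x)=\frac{e^{-|x|/w_m}}{2w_m}.\tag{1}
$$

Because $R$ has a cusp, Eq. (1) does not reduce to the linear model of Snyder and Mitchell [3], however large $w_m$ is.

Nonlocality allows Hermite-Gauss-type stationary solutions (HGT-SSs) with several humps. Xu, Kartashov and Torner [4] solved their stability problem numerically for up to 12 humps and found all those with five or more unstable. Dong and Ye [5] found the same threshold in thermal media. For the limiting case $w_m=\infty$, Stubbe and Vuffray [6] proved that solutions with any number of zeros exist.

Zhong *et al.* [7] connected this instability with chaos. For $5\le N\le12$ they computed a positive maximal Lyapunov exponent (MLE) that increases with $N$. The resulting irregular beams stay localized, and they named them chaoticons. Random inputs were later found to behave similarly [8]. These findings are numerical, and they do not determine how the exponent depends on $N$.

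In this letter the MLE of the stationary input is bounded from above and below for all large $N$, and the two bounds agree to leading order. The mechanism lies at the edges of the beam. With the EDRF, the curvature of the induced potential follows the intensity, which has a caustic at each edge. Each edge acts as a thin lens of strength up to order $\ln N$, and a perturbation meets one such lens in every time interval $\pi/\omega$.

*Instability of the HGT-SSs*—Let $q=u_N(x)e^{ib_Nt}$ solve Eq. (1), with power $P$ and width $w=(2\int x^2u_N^2/P)^{1/2}$. We call it an HGT-SS of half-width $a$ if:

1. $u_N$ is real, is even or odd, and has $N-1$ zeros;
2. $R*u_N^2$ exceeds $b_N$ on $(-a,a)$, equals $b_N$ at $a$, and decreases for $x>a$;
3. the interval $|x|<a/2$ carries power at least $P/5$.

For Hermite-Gauss functions of high order the fraction in condition 3 tends to $1/3$. The trapped ray has period $T=2\int_{-a}^a[2(R*u_N^2-b_N)]^{-1/2}dx$ and frequency $\omega=2\pi/T$.

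As in [7], the MLE measures the $L^2$ separation of $u_N$ from an infinitesimally close input:
$$\lambda=\lim_{t\to\infty}t^{-1}\ln\|e^{t\mathcal L}\|,$$
where $\mathcal L$ is the linearization at $u_N$. Since $\mathcal L$ is skew-adjoint plus compact, $\lambda$ is the largest real part of an eigenvalue.

**Theorem.** *There are positive constants $\mu_0,c,C,N_0$ such that, whenever $N\ge N_0$ and $a/w_m\le\mu_0$, an $N$-hump HGT-SS of half-width $a$ exists. Every such solution satisfies*

$$
\Big|\lambda-\frac{\omega}{\pi}\ln\ln N\Big|\le C\omega,\qquad
\frac\omega\pi=\frac{17\pi}{84}\frac{N}{w^2}\big[1+O(a/w_m)+o(1)\big].\tag{2}
$$

*At least $c\sqrt{N/\ln N}$ distinct eigenvalues of $\mathcal L$ have real part larger than $(\omega/\pi)\ln\ln N-C\omega$.*

Throughout, $L=\ln N$, and estimates are uniform in $N$, in $\mu=a/w_m$ and in the solution. We use a cutoff $\varepsilon=L^{-A}$ with $A$ fixed. Implied constants may depend on $A$, but the exponent in a factor written $L^C$ does not. Unmarked norms are $L^2$ norms, and a subscript gives the interval.

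*Structure of the HGT-SSs*—Measure $x$ in units of $a$ and $t$ in units of $ha^2$, where $h^2=2w_m^2/(Pa^3)$, and normalize the power to 1. Up to a phase, Eq. (1) becomes

$$
ih\psi_t=-\tfrac{h^2}2\psi_{xx}+(W*|\psi|^2)\psi,\qquad W=(1-e^{-\mu|x|})/\mu .\tag{3}
$$

The profile satisfies $Hu=0$, where $H=-\frac{h^2}2\partial_x^2-U$, $U=V(1)-V$ and $V=W*u^2$. With $\mathcal Eg=\mu e^{-\mu|x|}*g$ we have $V''=2u^2-\mathcal Eu^2$.

On $[0,4]$, $V'(x)=\int_{-x}^xu^2+O(\mu)$. Hence $1/6\le V'\le1$ on $[1/2,4]$ and $U\asymp1$ on $[0,1/2]$. Sturm comparison gives $h\asymp1/N$.

For small $z$, let $x_z>0$ solve $U+\operatorname{Re}z=0$, and put

$$
p_z=\sqrt{2(U+z)},\qquad d_z=(|x-x_z|+h^{2/3})^{1/2},
$$
$$
[f,g]=h(fg'-f'g),\qquad \langle y\rangle=d_z^{1/2}|y|+hd_z^{-1/2}|y'|.
$$

Let $\nu_z=h^{-1}\int_{x_z}^x|p_{\operatorname{Re}z}|$ for $x>x_z$, and $\nu_z=0$ otherwise. The index of $p,d,\nu$ is omitted when $z=0$.

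The Liouville-Green theorem [9, Ch. 6] applies on any interval without turning points on which $\operatorname{Im}\int p_z$ is monotone. It gives solutions of $Hy=zy$ with

$$
y\simeq p_z^{-1/2}\exp\Big(\pm\frac ih\int p_z\Big),\qquad hy'\simeq\pm ip_zy.\tag{4}
$$

Their relative errors are $O\big(h|p_z|^{-3}+h\int(|V''||p_z|^{-3}+|p_z|^{-5})\big)$ whenever this quantity is bounded. It is $O(h/\min d_z^3)$.

Set $x_0=1-\varepsilon^2$, $I=[x_0,\infty)$ and $D=[-x_0,x_0]$. From now on $x_0$ always denotes this cutoff point. Two cases will occur:

- (a) $\varepsilon=1$, and $z$ is real with $|z|\le c$;
- (b) $\varepsilon=L^{-A}$, $|z|\le h^{2/5}$ and $|\operatorname{Im}z|\le h/\varepsilon$.

Normalize the solution $y_z$ that decays at $+\infty$ by

$$
y_z(x_0)=\kappa p_z^{-1/2}\cos\Theta(z),\qquad hy_z'(x_0)=\kappa p_z^{1/2}\sin\Theta(z),\qquad y_0=u.\tag{5}
$$

Use (4) on both sides of $x_z$, and Gronwall's inequality across $|x-x_z|\lesssim h^{2/3}$. This gives $\kappa\asymp1$ and a second solution $v_z$ with

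$$
[y_z,v_z]=1,\qquad\langle y_z\rangle\lesssim e^{-\nu_z},\qquad\langle v_z\rangle\lesssim e^{\nu_z}\quad\text{on }[x_0,3].\tag{6}
$$

Contributions of the exponentially small tails are dropped below.

In particular $|V''|\lesssim1/d\le h^{-1/3}$. So $V$ may be linearized on $|x-x_z|\le h^{2/3-1/20}$ with an error $O(h^c)$ in the solutions. Matching (4) to the Airy function there shows that the analytic normalization (5) is possible in case (b), and that

$$
\hat\Theta(z):=\Theta(z)+\frac1h\int_0^{x_0}p_z=\frac{S(\operatorname{Re}z)}h-\frac\pi4+\frac{iT\operatorname{Im}z}{4h}+O(h^c).\tag{7}
$$

Here $S(z)=\int_0^{x_z}p_z$. Integrating $S'(z)=\int dx/p_z$ by parts and differentiating gives, for real $|z|\le h^{2/5}$,

$$
-S''(z)=\int_{1/2}^{x_z}\frac{V''dx}{V'^2p_z}+O(1)\asymp L.\tag{8}
$$

The upper bound follows from (6). The lower bound comes from $x<1-h^{1/3}$, where $u^2$ oscillates about $\kappa^2/2p$.

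To prove existence, consider the even probability densities $\rho$ with $\int_{-1/2}^{1/2}\rho\ge1/5$ and $\rho\le e^{-|x|}/100$ for $|x|\ge2$. They form a closed convex set in $L^1$. The potential $W*\rho$ increases on $[1/2,\infty)$ and has all the properties used for (4)–(6) at $z=0$. There is a unique $h\asymp1/N$ for which $0$ is the $N$th eigenvalue of $H$. Its normalized eigenfunction defines a continuous compact map $\rho\mapsto u^2$.

The tail of $u^2$ is exponentially small. Up to a factor $1+O(\mu)$, $U$ is concave and decreasing on $[0,1]$, so it lies between $(1-x)U(0)$ and $U(0)$. The density $\kappa^2/2p$ therefore has central mass at least $1/4-O(\mu)-o(1)$. The set is invariant, and Schauder's theorem gives an HGT-SS.

Along the ray, $d\tau=dx/p$, and $\ddot p=-pV''$ has mean $-\kappa^2+O(\mu)$. Up to $O(\mu)+o(1)$, then, $p\propto\tau(T/2-\tau)$. This is the single-orbit self-gravitating system solved by Nityananda [10]. The conditions $\int_0^{T/2}p\,d\tau=2$ and $\int_0^{T/2}p^2d\tau\simeq\pi hN$ give $\omega\simeq5\pi^2hN/24$ and $w^2\simeq34/35$. Restoring the units proves the second formula in (2).

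*The linearized equation*—Perturb $u$ by $fe^{-i\Omega t}+\bar ge^{i\bar\Omega t}$, and write $\gamma=\operatorname{Im}\Omega\ge1$, $z=h\Omega$ and $\beta=h\Omega^2$. Then

$$
(H-z)f=-\varphi u,\qquad(H+z)g=-\varphi u,\qquad\varphi=W*[u(f+g)].\tag{9}
$$

Put
$$m=\int_{-\infty}^xu(f+g)=\frac{[u,g]-[u,f]}{2\Omega},\qquad F=\varphi'.$$
A constant added to $\varphi$ does not change $m$, so we take $\varphi(0)=0$. The first two equations of (9) define a compact operator $K:F\mapsto m$. The eigenvalue problem becomes

$$
m=KF,\qquad F=2m-\mathcal Em.\tag{10}
$$

Note that $\|F\|\le2\|m\|$ and $|\mathcal Em|+|(\mathcal Em)'|\lesssim\|m\|_{L^1}$. Also $\|f\|+\|g\|\lesssim\|F\|/h\gamma$, so $m$ is exponentially small beyond $1+\varepsilon^2$.

The vectors $Y_z=\varphi\,(u,u')-z(f,f')$ and $Y_{-z}=\varphi\,(u,u')+z(g,g')$ satisfy the first-order form of $Hy=\pm zy$ with source $F\,(u,u')$. With $j_z=[u,y_z]$, this gives the exact relations

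$$
m=\frac{[u,Y_z]+[u,Y_{-z}]}{2\beta},\qquad[y_z,Y_z](x_0)=B_z:=\int_Ij_zF.\tag{11}
$$

*Cancellation at the caustic*—The denominator $\beta$ may be very small, so the terms with $z$ and $-z$ must be compared accurately. We use an exact, infinitesimal version of Langer's turning-point transformation [9, Ch. 11].

**Lemma 1.** *The equation $\frac{h^2}4\zeta'''+2U\zeta'+U'\zeta=1$ has a solution with $|\zeta|\lesssim1$ and $|\zeta'|\lesssim1/d$ on $[0,3]$, and $h|\zeta''|\lesssim1$ on $[0,1]$.*

*Proof.* Write $U=(1-x)Q$. By (6), $|V^{(n)}|\lesssim d^{-1}(d/h)^{n-2}$ for $n=2,3,4$. Use Taylor's formula for $Q'$, and also for $Q'',Q'''$ when $|x-1|\le h^{2/3}$. Otherwise use $(x-1)Q^{(n)}+nQ^{(n-1)}=V^{(n)}$. The three derivatives are $O(d^{-1})$, $O(d^{-3})$ and $O(h^{-1}d^{-2})$.

Since $d(1+s(x-1))^2\ge s\,d(x)^2$, the same bounds hold for the derivatives of
$$\zeta_0=-\tfrac12Q(x)^{-1/2}\int_0^1\big[s\,Q(1+s(x-1))\big]^{-1/2}ds.$$
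This function solves $2U\zeta_0'+U'\zeta_0=1$, which leaves the residual $\varrho=-h^2\zeta_0'''/4=O(h/d^2)$.

Let $y=u/\kappa$, and choose $v$ with $[y,v]=1$ so that $y+iv$ has the form (4) in the core. Variation of constants gives $\zeta=\zeta_0+\zeta_1$, where $\zeta_1=\alpha_1y^2+2\alpha_2yv+\alpha_3v^2$ and
$$\alpha_3=-2\int_x^3y^2\varrho,\qquad\alpha_2=-2\int_0^xyv\varrho,\qquad\alpha_1=\alpha_3(0)+2\int_0^xv^2\varrho.$$
The derivatives of the $\alpha_i$ drop out of $\zeta_1'$ and $\zeta_1''$.

On $[0,1]$ we have $|\alpha_3|\lesssim h^{2/3}$ and $|\alpha_2|+|\alpha_1-\alpha_3|\lesssim h/d$. By (4), $(y^2+v^2)'=O(d^{-3})$ and $h(y^2+v^2)''=O(d^{-2})$.

On $[1,3]$ we have
$$|\alpha_3|\lesssim h^2d^{-4}e^{-2\nu},\qquad|\alpha_2|\lesssim h^{2/3},\qquad|\alpha_1|\lesssim h^{2/3}+h^2d^{-4}e^{2\nu}.$$
The Riccati equations for $y'/y$ and $v'/v$ give $(yv)'=O(d^{-3})$ there. Substitution proves the lemma, together with $\zeta_1=O(h^{2/3}/d)$. ∎

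**Lemma 2.** *For $|z|\le h^{2/5}$, in case (a) or (b),*
$$h\Theta'(z)=-\zeta(x_0)p_z(x_0)+O(|z|L+h\varepsilon^{-2}).\tag{12}$$
*If also $|\Omega|\gtrsim\varepsilon^{-2}$, then*
$$\|j_z+j_{-z}\|_I\lesssim|\beta|(L^{1/2}+\varepsilon L),\qquad
\vartheta:=\hat\Theta(z)+\hat\Theta(-z)-2\hat\Theta(0)=O(|\beta|L).\tag{13}$$

*Proof.* Let $\mathcal Dy=\zeta y'-\zeta'y/2$ and $r_z=\partial_zy_z-\mathcal Dy_z$. Direct calculation gives $(H-z)\mathcal Dy_z=(1+2z\zeta')y_z$, so $(H-z)r_z=-2z\zeta'y_z$. Since $\int dx/(d\,d_z)\lesssim L$,
$$[y_z,r_z](x_0)=-4\Omega\int_{x_0}^3\zeta'y_z^2=O(|\Omega|L).$$
By (5), the left side equals $\kappa^2(\Theta'+\zeta p_z/h)+O(\varepsilon^{-2})$. This proves (12).

Equations (5) and (12) then give $\langle r_z\rangle\lesssim|\Omega|L+\varepsilon^{-2}$ at $x_0$. Variation of constants with (6) extends this bound to $[x_0,3]$.

For any two functions, $[\mathcal Dy_1,y_2]+[y_1,\mathcal Dy_2]=\zeta[y_1,y_2]'$. Therefore
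$$\partial_s[y_{s-z},y_s]=-2\Omega\zeta\,y_{s-z}y_s+[r_{s-z},y_s]+[y_{s-z},r_s].$$
In $L^2(I)$ the first term is $O(|\Omega|L^{1/2})$ and the others are $O(\varepsilon|\Omega|L)$. Integration from $s=0$ to $s=z$ bounds $j_z+j_{-z}$.

Finally, (12) and Taylor expansion of $p_z$ give
$$\vartheta=-\beta\Big(\frac\zeta p(x_0)+\int_0^{x_0}p^{-3}\Big)+O(|\beta|L).$$
The bracket is $O(L)$ because $(\zeta_0/p)'+p^{-3}=2\zeta_0'/p$. ∎

**Lemma 3.** *Let $\gamma\ge1$, and let $\mathbf 1$ be the indicator of $\mathbb R\setminus D$. Then*
$$\|K\|\lesssim\min(L^2,L/|\beta|)+h^{2/3},\qquad\|\mathbf 1K\mathbf 1\|\lesssim\varepsilon^{1/2}L^2.$$

*Proof.* For a test function $G=\Gamma'$, Eq. (9) gives
$$\int G\,KF=\int(H\Gamma u)\;2H^{-1}(H^2-z^2)^{-1}(H\varphi u).$$
Here $H\varphi u=-\frac{h^2}2[(uF)'+u'F]$, so $\|(H+2)^{-1/2}H\varphi u\|\lesssim h^{5/6}\|F\|$.

In case (a),
$$2\int_0^\infty y_s^2=h[y_s,\partial_sy_s](0)=\kappa^2h\Theta'(s)+O(h).$$
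The eigenvalues $h\omega_k\in[-c,c]$ of $H$ solve $\Theta(h\omega_k)=\Theta(0)+k\pi/2$, so the $\omega_k$ have spacings $\asymp1$.

If $|z|\ge c/2$, the spectral theorem gives $\|K\|\lesssim h^{2/3}$. Otherwise
$$K=\sum_{k\ne0}c_kJ_k\otimes J_k+O(h^{5/3}),\qquad c_k=\frac1{2h\omega_k(\omega_k^2-\Omega^2)},$$
where $J_k$ is the bracket of $u$ with the $k$th normalized eigenfunction. By (6), $\|J_k\|\lesssim1$ and $\|\mathbf 1J_k\|\lesssim\varepsilon^{1/2}$. The bound $L/|\beta|$ follows by summing $|c_k|$.

Put $\pi_k=|k|/|\omega_k^2-\Omega^2|$, so that $\sum\pi_k\lesssim L$. If $hk^2\ge1/L$, then $|c_k|\lesssim L\pi_k$.

If $hk^2<1/L$, we pair $k$ with $-k$. By (12), $\omega_k+\omega_{-k}=O(hk^2L)$, and the two normalization factors differ by the same order. Equation (13) and the bound $\|\partial_zj_z\|\lesssim1/h$, which follows from that on $r_z$, give $\|J_k+J_{-k}\|\lesssim hk^2L$. Hence
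$$|c_k+c_{-k}|+|c_{-k}|\,\|J_k+J_{-k}\|\lesssim L\pi_k.$$
Each paired term still contains a factor $J_{\pm k}$, which proves the remaining bounds. ∎

Apply Lemma 3 to a nonzero solution of (10), with $\varepsilon_1=L^{-5}$ and the corresponding interval $D_1$. Since $\|F\|_{D_1}\lesssim\|m\|_{D_1}+\varepsilon_1\|m\|$, we obtain

$$
|\beta|\lesssim L,\qquad\|m\|\lesssim L^2\|m\|_{D_1}.\tag{14}
$$

*Lyapunov exponent (I): upper bound at high frequencies*—Assume $\gamma\gtrsim\ln L$. On $D$, expand $Y_s$ ($s=\pm z$) in two mirror-image solutions (4). Their brackets with $u$ are constant multiples of $\exp[\pm\frac ih\int(p_s-p)]$, with relative error $O(|z|\varepsilon^{-2})$ when $|\Omega|\ge\varepsilon^{-2}$. Variation of constants gives
$$[u,Y_s]=M_s^++M_s^-,\qquad(M_s^\pm)'=\pm\tfrac ih(p_s-p)M_s^\pm\pm\tfrac i2\kappa^2F,$$
with that relative error in the first formula and in the source term. Define
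$$\frac1h\int_0^x(p_{\pm z}-p)=\pm\Psi+\Phi,\qquad
\mathbf n^\pm=\Big(\frac{M_z^\pm+M_{-z}^\mp}{2\beta},\frac{M_z^\pm-M_{-z}^\mp}{2i}\Big).$$
Up to coefficients of size $\varepsilon^{-C}/|\Omega|$, we have $m=n_1^++n_1^-$ and

$$
(\mathbf n^+)'=i\Psi'\mathbf n^++\Phi'\begin{pmatrix}0&-1/\beta\\ \beta&0\end{pmatrix}\mathbf n^++\frac{\kappa^2}2\binom0F.\tag{15}
$$

Here $\Psi'\simeq\Omega/p$, $\operatorname{Im}\Psi'\gtrsim\gamma$ and $\Phi'\simeq-\beta/2p^3$. We may take $m$ even or odd, and then $\mathbf n^-(x)=\pm\mathbf n^+(-x)$.

First use (15) with $\varepsilon=\varepsilon_1/2$. Its data at $-x_0$ are $O(h^{-C})\|F\|$. If $\gamma$ exceeds a large power of $L$, they are damped out before reaching $D_1$, so $\|m\|_{D_1}\lesssim L^C\gamma^{-1/2}\|m\|$. This contradicts (14). Hence $\gamma\le L^{C_1}$.

Now take $A\ge C_1$ large, so that case (b) applies, and suppose $|\Omega|\ge L^{C_2}$ with $C_2$ large compared with $A$. The sign $\approx$ will mean equality up to relative errors $L^C(\varepsilon^{1/2}+\varepsilon^{-C}/|\Omega|)$. These can be made smaller than any prescribed power of $1/L$. The imaginary parts of $\beta$, $\Phi$ and $\vartheta$ are $O(h^c)$.

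**Crossing the core.** In (15) write $F\approx2n_1^++2n_1^--\mathcal Em$. The last two terms are nonresonant with $e^{i\Psi}$. One integration by parts in Duhamel's formula gives them a factor $\varepsilon^{-C}/|\Omega|$. In the remaining system put $\mathbf n^+=e^{i\Psi}\mathcal R(\Phi)\mathbf w$, where

$$
\mathcal R(\Phi)=\begin{pmatrix}\cos\Phi&-\beta^{-1}\sin\Phi\\ \beta\sin\Phi&\cos\Phi\end{pmatrix},\qquad
\mathbf w'=\kappa^2\binom{\beta^{-1}\sin\Phi}{\cos\Phi}\big(\cos\Phi,\,-\beta^{-1}\sin\Phi\big)\mathbf w.\tag{16}
$$

Since $|\beta^{-1}\sin\Phi|\lesssim1/d$, Gronwall's inequality gives $|w_2|\lesssim|\mathbf w(0)|$ and $|w_1|\lesssim\ln(e/d)|\mathbf w(0)|$. The system is traceless. With $\ell=\ln(1/\varepsilon)$, its propagator $\mathcal T$ from $-x_0$ to $x_0$ therefore satisfies

$$
\det\mathcal T=1,\qquad\mathcal T_{21}=O(1),\qquad\mathcal T_{11},\mathcal T_{22}=O(\ell),\qquad\mathcal T_{12}=O(\ell^2).\tag{17}
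$$

Let $\theta_s=\Theta(s)-\Theta(0)$. Define $\mathbf n_*^\pm$ like $\mathbf n^\pm$, with each $M_s^\pm$ replaced by $e^{\pm i\theta_s}M_s^\pm(x_0)$. Put $\Xi=\hat\Theta(z)-\hat\Theta(-z)$. By parity and (7),

$$
\mathbf n_*^+\approx\pm e^{i\Xi}\mathcal R(\vartheta/2)\mathcal T\mathcal R(\vartheta/2)\,\mathbf n_*^-,\qquad\operatorname{Im}\Xi=\gamma T/2+o(1).\tag{18}
$$

**Reflection at the edge.** Put $e=(j_z-j_{-z})/2$ and $o=(j_z+j_{-z})/2\beta$. By (6) and (13),
$$\|e\|_I\lesssim\varepsilon,\qquad\|o\|_I^2\lesssim\min(L,\varepsilon^2/|\beta|^2).$$
By (5), the second relation in (11) reads $e^{i\theta_s}M_s^++e^{-i\theta_s}M_s^-=B_s$, with relative errors $O(h/\varepsilon^3)$. These remain negligible after division by $\beta$. Thus

$$
\mathbf n_*^++\mathbf n_*^-\approx\Big(\int_IoF,\;-i\int_IeF\Big).\tag{19}
$$

Sources outside $I$ produce on $I$ a multiple $A_sy_s$ of the decaying solution. So on $I$,

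$$
m=K(\mathbf 1_IF)+c_oo+c_ee,\qquad c_o=\frac{A_z+A_{-z}}2,\quad c_e=\frac{A_z-A_{-z}}{2\beta}.\tag{20}
$$

A wave emitted from $I$ returns after a round trip multiplied by $-\rho_\pm$, where $\rho_\pm=e^{2i(\Xi\pm\vartheta)}$. The incoming amplitudes are therefore

$$
e^{\pm i\theta_{\pm z}}M^\pm_{\pm z}(x_0)=\pm\tfrac i2\kappa^2A_{\pm z}-\frac{\rho_\pm}{1-\rho_\pm}B_{\pm z},\tag{21}
$$

again with relative errors $O(h/\varepsilon^3)$.

Here $\rho_\pm=o(1)$, $\rho_+-\rho_-=O(|\beta|L)$ and $|B_{\pm z}|\lesssim\varepsilon\|F\|$. It follows that $c_o\approx2n_{*2}^+/\kappa^2$ and $|c_e|\lesssim|\mathbf n_*^+|+L\|F\|$. By Lemma 3, the first term of (20) is negligible in $L^2(I)$. So is the last, and $\mathcal Em$ contributes negligibly to (19).

These estimates and (16) give

$$
\|m\|+\sup|\mathbf w e^{i\Psi}|\lesssim L^C|\mathbf n_*^-|,\tag{22}
$$

so all errors are relative to $|\mathbf n_*^-|$. Substituting $F\approx2c_oo$ in (19) and using (18), we find

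$$
(1\pm e^{i\Xi}\mathcal M)\mathbf n_*^-\approx0,\qquad
\mathcal M=\begin{pmatrix}1&\Lambda\\0&1\end{pmatrix}\mathcal R(\tfrac\vartheta2)\mathcal T\mathcal R(\tfrac\vartheta2),\qquad\Lambda=-\frac4{\kappa^2}\int_Io^2.\tag{23}
$$

We have $\det\mathcal M=1$ and $\|\mathcal M\|\lesssim L^C$. If $|\beta|\ge1$, conjugation by $\operatorname{diag}(\beta,1)$ makes every factor bounded. If $|\beta|\le1$, Eq. (17) gives

$$
\operatorname{tr}\mathcal M=-\mathcal T_{21}\frac{\sin\vartheta}\beta+O(|\Lambda|+\ell^2)=O(L).\tag{24}
$$

In both cases $\det(1\pm e^{i\Xi}\mathcal M)=1\pm e^{i\Xi}\operatorname{tr}\mathcal M+e^{2i\Xi}$ is bounded away from zero once $e^{\gamma T/2}\ge CL$. Then (22) and (23) force $m=0$. Every eigenvalue with $|\Omega|\ge L^{C_2}$ thus satisfies $\gamma\le(2/T)\ln L+C$.

*Lyapunov exponent (II): lower bound*—Choose real $\Omega_1$ with $c_1/2L\le h\Omega_1^2\le c_1/L$, where $c_1$ is small. Let $\Omega=\Omega_1+(2i/T)\ln L+\varsigma$ with $\varsigma$ bounded. By (7) and (8), $c\le|\vartheta|\le1$, so $|\sin\vartheta/\beta|\asymp L$. Moreover $\Lambda=O(\varepsilon^2L^2)$.

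We claim that $|\mathcal T_{21}|\gtrsim1$. Start (16) from $\mathbf w(-x_0)=(1,0)$ and fix a small $\delta$.

- In the left zone $d\le\delta$, we have $w_1=1+O(d)$ and $w_2=O(d^2)$.
- In the zone $d\ge\delta$, the vector $\mathbf n=\mathcal R(\Phi)\mathbf w$ obeys $n_1'=n_2/2p^3$ and $n_2'=\kappa^2n_1$ up to $o(1)$. Its data are $(1+O(\delta),O(\delta^2))$, and $\int p^{-3}=O(1/\delta)$. Hence $\operatorname{Re}n_1\ge1/2$ throughout, and $\operatorname{Re}n_2\ge\kappa^2/2$ at the exit.
- In the right zone $d\le\delta$, $w_2$ changes by $O(\delta)$.

This proves the claim, and (24) gives $|\operatorname{tr}\mathcal M|\asymp L$.

To obtain true eigenvalues, fix a parity and prescribe $\mathbf n_*^-\in\mathbb C^2$ in place of condition (19). Given $F$, define $m$ by the exact equations on $D$ and by the exact forms of (20) and (21). Then $F=2m-\mathcal Em$ is a Fredholm equation of index zero, analytic in $\Omega$. It is uniquely solvable, because the proof of (22) did not use (19).

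Its solution is an eigenmode precisely when the exact form of (19) holds. By (23), the determinant of these two linear conditions on $\mathbf n_*^-$ is an analytic function of the form
$$1\pm e^{i\Xi}\operatorname{tr}\mathcal M+o(1)=1+C_Ne^{i\varsigma T/2}+o(1),\qquad|C_N|\asymp1.$$
The second equality holds because, for bounded $\varsigma$, the quantities $\beta$, $\vartheta$ and $\mathcal T_{21}$ vary by a relative $o(1)$, while $\Xi$ varies by $\varsigma T/2+o(1)$.

Rouché's theorem gives a zero with $|\varsigma|\le C$. Since $\Omega_1$ ranges over an interval of length $\asymp\sqrt{N/L}$, there are at least $c\sqrt{N/L}$ distinct eigenvalues with $\gamma=(2/T)\ln L+O(1)$.

*Lyapunov exponent (III): low frequencies*—It remains to exclude $|\Omega|\le L^{C_2}$ with $\gamma\gtrsim\ln L$. We take a new $\varepsilon=L^{-A}$, with $A$ large compared with $C_2$.

Put $f_+=f+g$ and $f_-=h(f-g)$, so that $Hf_+=\Omega f_--2\varphi u$ and $Hf_-=h^2\Omega f_+$. With $\Pi=h^2u'^2+p^2u^2$, write on $D$
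$$(f_+,f_+')=\alpha_+(u,u')-2\xi\,(u',u''),\qquad(f_-,f_-')=\alpha_-(u,u')+\frac{2h^2\Omega m}\Pi(u',u'').$$
Define $\chi=\varphi+V'\xi-\Omega\alpha_-/2$, $\tilde m=m+\xi u^2$ and
$$\sigma=h^2u'f_+'+2Uuf_++uHf_++2V'm=\Pi(\alpha_+-\xi')+2V'\tilde m.$$
If $(y,y')=a_1(u,u')+a_2(u',u'')$, then $Hu'=-V'u$ implies
$$(a_1',a_2')=\frac2\Pi(Hy+a_2V'u)\,(-u',u).$$
Applying this to $f_\pm$, and differentiating $\sigma$ directly, we get

$$
\begin{aligned}
\xi'&=2\chi u^2/\Pi,&\chi'&=F+V''\xi+2(V'\chi u^2-\Omega^2\xi h^2u'^2)/\Pi,\\
\tilde m'&=(\sigma-2V'\tilde m+4\chi u^2)u^2/\Pi,\quad&\sigma'&=-2\Omega^2m-2m\,\mathcal Eu^2+2u^2\mathcal Em.
\end{aligned}\tag{25}
$$

The last equation is exact on the whole line. The terms omitted from the others contain the factor $h^2uu'=O(h)$.

By (4), $\Pi\simeq\kappa^2p$. The functions $u^2$, $u^4$ and $h^2u'^2$ differ from $\kappa^2/2p$, $3\kappa^4/8p^2$ and $\kappa^2p/2$ by functions whose primitives are $O(h\varepsilon^{-C})$. Integration by parts allows us to replace them by these means. Set
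$$Z_1=\xi-\frac{2p\tilde m}{\kappa^2},\qquad Z_2=\frac\chi p-\frac{2V'\tilde m}{\kappa^2},\qquad Z_3=Z_2+\frac\sigma{\kappa^2},\qquad Z_4=\Omega^2\xi+\frac{V'Z_3}p,$$
and $\mathcal N=\max_i\sup_D|Z_i|$. This change of variables and its inverse are $O(\varepsilon^{-C})$, and (14) gives $\|m\|\lesssim L^C\mathcal N$.

With a dot for $p\,\partial_x$ and $\mathcal Q=-\mathcal Em-Z_1\mathcal Eu^2$, Eq. (25) becomes
$$\dot Z_1=-Z_2-Z_3,\qquad\dot Z_2=\mathcal Q-Z_4,\qquad\dot Z_3=\Omega^2Z_1-Z_4,\qquad\dot Z_4=\Omega^2Z_2+V''Z_3.$$
These hold in integrated form with error $O(h^{1/2})\mathcal N$.

At $x_0$, the exact relations $\Pi\xi=\int_IuHf_+$ and $\sigma=-\int_I\sigma'$ apply. Since $\|u\|_I\lesssim\varepsilon^{1/2}$ and $\|f_-\|\lesssim\|F\|$, they give $|p\xi|+|\sigma|\lesssim\varepsilon^{1/2}L^C\mathcal N$. Hence $Z_2$ and $Z_3$ are $O(\varepsilon^{1/2}L^C)\mathcal N$ at $x_0$, and likewise at $-x_0$.

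Glue two copies of $D$, one for each direction of the ray, into a circle with $d\tau=\pm dx/p$. On it define $\eta=Z_1\pm iZ_3/\Omega$ and $v=\mp Z_2-iZ_4/\Omega$. Up to errors $O(\varepsilon^{1/2}L^C)\mathcal N$, including the jumps at the two junctions,

$$
(\partial_\tau-i\Omega)\eta=v,\qquad(\partial_\tau-i\Omega)v=\mathcal F:=-\tfrac12V''(\eta-\check\eta)-\mathcal Q.\tag{26}
$$

Here $\check\eta$ is the value on the other branch. Thus $\eta(\tau)=\int_0^\infty se^{i\Omega s}\mathcal F(\tau-s)\,ds$, with errors of the same size.

Let $t$ be the distance to the nearest junction, $\varpi=\min(1,\gamma t+\gamma^{-1/2})$ and $\eta_*=\sup|\eta|/\varpi$. The mean of $m$ is $-\kappa^2Z_1/2p$, so $|\mathcal Q|\lesssim\eta_*$ up to the errors. Hence $|\mathcal F|\lesssim\eta_*\varpi/(t+\varepsilon)$.

Sources at $t'\ge1/\gamma$ contribute $O(\eta_*/\gamma)$ to $\eta$. For sources at $t'\le1/\gamma$, the periodized kernel is $O(\min(t,1/\gamma)+t'+e^{-c\gamma})$, and
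$$\int_0^{1/\gamma}\frac{\varpi\,dt'}{t'+\varepsilon}\lesssim1+\gamma^{-1/2}\ln\frac1\varepsilon\lesssim\gamma^{1/2}.$$
Altogether $\eta_*\lesssim\gamma^{-1/2}\eta_*+\varepsilon^{1/2}L^C\mathcal N$. Equation (26) then bounds $v$ as well, and $\mathcal N\lesssim\varepsilon^{1/2}L^C\mathcal N$. For large $A$ this forces $\mathcal N=0$, so $m=0$.

Since $2/T=\omega/\pi$, parts (I)–(III) prove the Theorem. ∎

*Soliton-like property: persistent self-trapping*—The instability cannot disperse the beam. The conserved energy of Eq. (3) is
$$\tfrac{h^2}2\int|\psi_x|^2+\tfrac12\iint W(x-y)|\psi(x)|^2|\psi(y)|^2.$$
Both terms are nonnegative, and their sum is $O(1)$ for inputs close to $u$ in $H^1$. At every time there is thus a point $x_c$ with $\int W(x-x_c)|\psi|^2\lesssim1$. Since $1/W(r)\le1/r+\mu$, the fraction of the power farther than $ra$ from that point, in the original units, is $O(1/r+a/w_m)$ for all time.

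*Two remarks*—First, the exponent in (2) belongs to the orbit that starts at the stationary input, which is the reference input in the definition of [7]. It governs the destruction of the regular profile. The Theorem does not establish a positive exponent, or spatial decoherence, for the irregular beam that develops afterwards. The evidence for those properties remains numerical.

Second, $N_0$, $\mu_0$ and $C$ have not been made explicit. The result therefore does not locate the threshold $N=5$ of [4], and the $O(\omega)$ term in (2) need not be small at the orders simulated so far.

*Conclusions*—For the strongly nonlocal NNLSE with the EDRF, HGT-SSs of every large order exist and are linearly unstable. Their MLE is $(\omega/\pi)[\ln\ln N+O(1)]$, because reflection at a caustic multiplies the most unstable perturbations by a factor of order $\ln N$. At least $c\sqrt{N/\ln N}$ modes grow at nearly this rate, while the beam remains self-trapped.
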